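\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\k{\kappa}
\def\l{\lambda}
\def\t{\theta}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\dirac{\boldsymbol{\delta}}
\def\CP{\mathcal P}
\def\CQ{\mathcal Q}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Integral relations for Jacobi polynomials]
{Positive integral relations for Jacobi polynomials of different indexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_n^{(\alpha,\beta)}$ be the reproducing kernel of degree $n$ of the Jacobi weight, with one
variable at $1$. We ask when $Z_n^{(\alpha,\beta)}(x)$ is the integral of $Z_n^{(\gamma,\delta)}$
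against a positive measure independent of $n$. Xu's identity for Gegenbauer polynomials is the case
$\alpha=\beta$, $\gamma=\delta$. For $\alpha\le\beta$ we prove that this happens if and only if
$|\delta-\beta|\le\gamma-\alpha$. For $\alpha>\beta$ the range is smaller. We determine it exactly
for $\gamma+\delta\le\alpha+\beta+2$, where its boundary is the zero set of a hypergeometric integral.
\end{abstract}

\maketitle

\section{Introduction}

For $\a,\b>-1$, let $w_{\a,\b}$ be the weight $(1-x)^\a(1+x)^\b$ on $[-1,1]$, scaled to have integral one,
and let $p_n$ be its orthonormal polynomials. Put
$$
 Z_n^{(\a,\b)}(x):=p_n(1)p_n(x),\qquad R_n^{(\a,\b)}(x):=p_n(x)/p_n(1).
$$
For $\a=\b=\l-\frac12$ the first of these is the Gegenbauer polynomial $Z_n^\l=\frac{n+\l}{\l}C_n^\l$.
The main theorems of Xu \cite{X14} are the identity
\begin{equation}\label{eq:Xu1}
 \prod_{i=1}^d\frac1{(1-rx_i)^{\l_i}}=\frac{\Gamma(|\l|)}{\prod_i\Gamma(\l_i)}
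 \int_{\mathcal T^d}\frac{\prod_i u_i^{\l_i-1}}{(1-r\la x,u\ra)^{|\l|}}\,du
\end{equation}
on the simplex $\mathcal T^d$, and its consequence, for $\l>-\frac12$ and $\mu>0$,
\begin{equation}\label{eq:Xu2}
 Z_n^\l(x)=\mathrm{const}\int_{-1}^1\!\int_0^1 Z_n^{\l+\mu}(ux+(1-u)y)\,
 u^\l(1-u)^{\mu-1}(1-y^2)^{\mu-\frac12}\,du\,dy .
\end{equation}
The identity \eqref{eq:Xu1} is also known as Feynman's parametrization, or as a Dirichlet average \cite{C}.
The applications of \eqref{eq:Xu2} to the unit ball \cite{X14,X15} rest on the fact that its measure is
positive and independent of $n$. Our aim is to find the range of all such relations among Jacobi polynomials.

For $\a,\b,\g,\d>-1$, write $(\a,\b)\prec(\g,\d)$ if for each $x\in[-1,1]$ there is a probability measure
$\nu_x$ on $[-1,1]$ such that
\begin{equation}\label{eq:main}
 Z_n^{(\a,\b)}(x)=\int_{-1}^1 Z_n^{(\g,\d)}(y)\,d\nu_x(y),\qquad n=0,1,2,\ldots.
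\end{equation}
This relation is transitive. Throughout the paper, $\mu$ and $\k$ are defined by
$$
 \g=\a+\mu+\k,\qquad \d=\b+\mu-\k .
$$

\begin{thm}\label{thm:1}
If $(\a,\b)\prec(\g,\d)$, then $\mu\ge0$ and $\k\ge0$. For $\a\le\b$ the converse holds; that is,
$$
 (\a,\b)\prec(\g,\d)\quad\Longleftrightarrow\quad |\d-\b|\le\g-\a .
$$
\end{thm}

For $\a>\b$ the converse is false. It is replaced by a condition on the sign of
\begin{equation}\label{eq:I}
 I:=\int_0^1\frac{v^\a(1-v)^{2\k}}{(1+v)^{\a+\b+2}}\,{}_2F_1(\g-\d,\b-\d;2\k;1-v)\,dv,\qquad \k>0.
\end{equation}

\begin{thm}\label{thm:2}
Let $\a>\b$.
\begin{enumerate}
\item If $\d\le\b$, then $(\a,\b)\prec(\g,\d)$ if and only if $\mu\ge0$.
\item If $\d>\b$ and $(\a,\b)\prec(\g,\d)$, then $\k>0$ and $I\ge0$.
\item If $\d>\b$ and $\g+\d\le\a+\b+2$, then $\k>0$ and $I\ge0$ together imply $(\a,\b)\prec(\g,\d)$.
\end{enumerate}
\end{thm}

These theorems can be read as an extension of \eqref{eq:Xu1} for $d=2$. Let
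$$
 F_{a,B}(z):=\sum_{k=0}^\infty\frac{(a)_{2k}}{(B)_k\,k!}z^k,\qquad E(z):=\frac{2}{1+\sqrt{1-4z}}.
$$
We shall see that \eqref{eq:main} is equivalent to the existence of probability measures $M_s$,
$0\le s\le1$, with
\begin{equation}\label{eq:gen}
 F_{\a+\b+2,\b+1}(sz)\,E(z)^{2\mu}=\int_0^1F_{\g+\d+2,\d+1}(yz)\,dM_s(y).
\end{equation}
If $\a=\b$ and $\g=\d$, both functions $F$ are powers of linear functions, and \eqref{eq:gen} is
\eqref{eq:Xu1} integrated in $x_2$.

By duality, \eqref{eq:main} holds if and only if $R_n^{(\g,\d)}$ is a positive average of $R_n^{(\a,\b)}$.
Formulas of that kind were studied by Askey and Fitch \cite{AF} and by Askey \cite{A72}, \cite[Lecture 3]{A};
see also \cite{G}, and \cite{RV} for higher rank. Three families are classical: Bateman's integral ($\mu=0$, $\k\ge0$),
the Askey--Fitch integral ($\d=\b$, $\g\ge\a$), and the Feldheim--Vilenkin integral ($\a=\b$, $\g=\d\ge\a$),
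which is dual to \eqref{eq:Xu2}. Composing them gives the points with $\d\le\b$, $\mu\ge0$ and, when $\a\le\b$,
the points with $\b\le\d\le\g$. In particular, the sufficiency in Theorem \ref{thm:2}(1) is known. The
remaining points in Theorem \ref{thm:1}, among them the whole ray $(\a+\mu,\b+\mu)$ for $\a<\b$, and
parts (2) and (3) of Theorem \ref{thm:2} are new as far as we know.

One case is not settled here: for $\a>\b$, $\d>\b$ and $\g+\d>\a+\b+2$, our necessary and sufficient
conditions do not meet.

Both theorems are proved in Section 2. In Section 3 they are applied to Jacobi expansions, and the boundary
of the range is described.

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

We move to $[0,1]$ by $x=2s-1$ and set
\begin{gather*}
 A=\a+1,\quad B=\b+1,\quad C=\g+1,\quad D=\d+1,\\
 a=A+B,\quad c=C+D=a+2\mu,\quad l=A-B,\quad L=C-D=l+2\k .
\end{gather*}
In this section the polynomials are written $Z_n^{A,B}(s)$ and $R_n^{A,B}(s)$, and $w_{A,B}$ is the probability
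density proportional to $(1-s)^{A-1}s^{B-1}$. We have
$$
 R_n^{A,B}(s)=(-1)^n\frac{(B)_n}{(A)_n}\,{}_2F_1(-n,n+a-1;B;s).
$$

\subsection{Generating functions}
Let $z=r/(1+r)^2$, so that $E=1+r$, and let $q=\sqrt{1-4z}=(1-r)/(1+r)$. Bailey's formula \cite{B} for the
Poisson kernel states that, for $0\le r<1$,
\begin{equation}\label{eq:Bailey}
\begin{split}
 P_r^{A,B}(y,u)&:=\sum_{n=0}^\infty R_n^{A,B}(y)Z_n^{A,B}(u)r^n\\
 &=\frac{1-r}{(1+r)^a}\sum_{j,k\ge0}\frac{(a)_{2j+2k}\,z^{j+k}}{(B)_j(A)_k\,j!\,k!}(yu)^j\big((1-y)(1-u)\big)^k .
\end{split}
\end{equation}
This kernel is positive. The double series converges when
$\sqrt{4z}\,\big(\sqrt{yu}+\sqrt{(1-y)(1-u)}\big)<1$. The case $y=1$ reads
\begin{equation}\label{eq:genZ}
 \sum_{n=0}^\infty Z_n^{A,B}(s)r^n=qE^{1-a}F_{a,B}(sz).
\end{equation}

For a power series $H(z)$, let $\la H\ra_{c,D}$ be the linear functional on polynomials in $y$ that sends
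$F_{c,D}(yz)$ to $H(z)$, coefficient by coefficient. By \eqref{eq:genZ},
\begin{equation}\label{eq:coef}
 \sum_{n=0}^\infty \la H\ra_{c,D}(Z_n^{C,D})\,r^n=qE^{1-c}H .
\end{equation}
Define
$$
 G_{a,B}:=F_{a,B}(sz)E^{2\mu},\qquad M=M_s:=\la G_{a,B}\ra_{c,D}.
$$
Then $M_s(Z_n^{C,D})=Z_n^{A,B}(s)$. Hence $(\a,\b)\prec(\g,\d)$ if and only if every $M_s$ is nonnegative on
polynomials that are nonnegative on $[0,1]$, that is, every $M_s$ is a probability measure. This proves the
equivalence with \eqref{eq:gen}. For $\mu\ge0$, the standard expansion of $E^{2\mu}$ gives
\begin{equation}\label{eq:moments}
 M_s(y^k)=\frac{(D)_k\,k!}{(c)_{2k}}\sum_{i+j=k}\frac{(a)_{2j}\,s^j}{(B)_j\,j!}\,\frac{(2\mu)_{2i}}{(2\mu+1)_i\,i!}.
\end{equation}
The operator $T\phi(s):=M_s(\phi)$ has an adjoint $T^*$ with respect to $w_{C,D}$ and $w_{A,B}$, and
$T^*R_n^{A,B}=R_n^{C,D}$. Clearly $T$ is positive if and only if $T^*$ is.

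Let $\t=z\,d/dz$. Comparing coefficients, we find
\begin{equation}\label{eq:contig}
\begin{gathered}
 (a+2\t)F_{a,B}=aF_{a+1,B},\qquad (B+\t)F_{a,B+1}=BF_{a,B},\\
 BF_{a,B}'=a(a+1)F_{a+2,B+1},
\end{gathered}
\end{equation}
and therefore
\begin{equation}\label{eq:rules}
 c\la H\ra_{c,D}=\la(c+2\t)H\ra_{c+1,D},\qquad D\la H\ra_{c,D+1}=\la(D+\t)H\ra_{c,D}.
\end{equation}
Replacing $H$ by $\t H$ multiplies the $k$-th moment of $\la H\ra_{c,D}$ by $k$. Since
$\t E^{2\mu}=\mu(q^{-1}-1)E^{2\mu}$, we also have
\begin{equation}\label{eq:G}
 (c+2\t)G_{a,B}=aG_{a+1,B}+2\mu\,G_{a,B}/q .
\end{equation}
The following identity drives both proofs.

\begin{lem}\label{lem:key}
$B(c+2\t)G_{a,B}=a(B+\mu+\t)G_{a+1,B+1}-l\mu\,G_{a,B+1}/q$.
\end{lem}

\begin{proof}
We have $(B+\mu+\t)G_{a+1,B+1}=BG_{a+1,B}+\mu G_{a+1,B+1}/q$. By \eqref{eq:G} it remains to check that
$2BF_{a,B}=aF_{a+1,B+1}-lF_{a,B+1}$. This follows on applying $2(B+\t)=(a+2\t)-l$ to $F_{a,B+1}$.
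\end{proof}

For $\l>0$ and a functional $X$, define $J_\l X$ by
$$
 (J_\l X)(Z_n^{C+1,D})=\frac{\l}{2n+\l}X(Z_n^{C+1,D}).
$$
For the unit mass $\dirac_u$,
\begin{equation}\label{eq:Jkernel}
 J_\l\dirac_u=w_{C+1,D}(y)\Big(\frac\l2\int_0^1r^{\l/2-1}P_r^{C+1,D}(y,u)\,dr\Big)dy ,
\end{equation}
so $J_\l$ maps probability measures to absolutely continuous probability measures. Let $\wh J_\l$ be the
same operator with $D+1$ in place of $D$. Since $r\,d/dr=q\t$, we have
$(\l+2r\,d/dr)(E^{-\l}H)=qE^{-\l}(\l+2\t)H$. By \eqref{eq:coef} this means that
\begin{equation}\label{eq:J}
 J_\l\la E^{c-\l}(\l+2\t)H\ra_{c+1,D}=\l\la E^{c-\l}H/q\ra_{c+1,D}.
\end{equation}

Let $\wh M$ and $\wt M$ be the functional $M$ for the parameters $(A,B+1,C,D+1)$ and $(A+1,B+1,C+1,D+1)$,
respectively. Both shifts preserve $\mu$ and $\k$, and
$$
 \wh M=\la G_{a+1,B+1}\ra_{c+1,D+1},\qquad \wt M=\la G_{a+2,B+1}\ra_{c+2,D+1}.
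$$
Let $U$ be the operator that multiplies the $k$-th moment by $D/(D+k)$. It is positive, because
$(UX)(\phi)=X\big(D\int_0^1\phi(vy)v^{D-1}dv\big)$, and $U\wh M=\la G_{a+1,B+1}\ra_{c+1,D}$.
The cases $\l=c$ and $\l=a$ of \eqref{eq:J}, and the same cases with $(a,c,B,D)$ increased by one, give
\begin{gather}
 J_cM=\la G_{a,B}/q\ra_{c+1,D},\qquad J_aU\wh M=\la G_{a,B+1}/q\ra_{c+1,D},\label{eq:J1}\\
 N:=\la G_{a+1,B+1}/q\ra_{c+2,D+1}=\wh J_{c+1}\wh M=\wh J_{a+1}\wt M.\label{eq:N}
\end{gather}
Apply $\la\cdot\ra_{c+1,D}$ to Lemma \ref{lem:key} and use $B+\mu=D+\k$. The result is
\begin{equation}\label{eq:step}
 Bc\,M=aD\,\wh M+a\k\,U\wh M-l\mu\,J_aU\wh M .
\end{equation}
Similarly, \eqref{eq:G} for $G_{a+1,B+1}$ gives
\begin{equation}\label{eq:hat}
 (c+1)\wh M=(a+1)\wt M+2\mu\,\wh J_{a+1}\wt M .
\end{equation}

\subsection{Proof of Theorem \ref{thm:1}}
Suppose that $T$ is positive. Since $M_0(y)=2\mu D/(c(c+1))$, we have $\mu\ge0$. Since $T^*$ is positive,
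there is a probability measure $\tau$ on $[0,1]$ with
\begin{equation}\label{eq:mn}
 \int R_n^{A,B}\,d\tau=R_n^{C,D}(0)=m_nR_n^{A,B}(0),\qquad m_n:=\frac{(A)_n(D)_n}{(B)_n(C)_n}.
\end{equation}
Put $\pi_n=R_n^{A,B}(0)Z_n^{A,B}(0)>0$. By \eqref{eq:Bailey}, $P_r^{A,B}(y,0)\le P_r^{A,B}(0,0)$.
Integrating against $\tau$ gives
$$
 \sum_n m_n\pi_nr^n\le\sum_n\pi_nr^n .
$$
The right side is of the order $(1-r)^{-2B}$ as $r\to1$, so $m_n$ cannot tend to infinity. As
$m_n\sim\mathrm{const}\cdot n^{-2\k}$, we conclude that $\k\ge0$.

Conversely, let $l\le0$, $\mu\ge0$ and $\k\ge0$. The three coefficients on the right of \eqref{eq:step}
are then nonnegative, and their sum is $Bc$. Hence $M_s(\phi)=\wh M_s(\Pi\phi)$, where $\Pi$ is an operator on
polynomials that preserves constants and nonnegativity on $[0,1]$ and does not raise the degree.

The parameters of $\wh M$ satisfy the same hypotheses, so we can iterate. Let $0\le\phi\le1$ on $[0,1]$, with
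$\deg\phi\le k$. For every $n$ we obtain
$$
 M_s(\phi)=M_s^{(n)}(\phi_n),\qquad 0\le\phi_n\le1,\quad\deg\phi_n\le k,
$$
where $M^{(n)}$ belongs to $(A,B+n,C,D+n)$. For these parameters the $j$-th term of \eqref{eq:moments} is
$O(n^{j-k})$, and the term $j=k$ tends to $s^k$. Thus each moment of $M_s^{(n)}$ tends to that of $\dirac_s$.
The coefficients of the $\phi_n$ are bounded, so $M_s(\phi)=\phi_n(s)+o(1)$. Therefore $M_s(\phi)\ge0$. \qed

\subsection{Three lemmas}
Termwise integration and Gauss's summation theorem give, for positive $x_1,x_2,x_1',x_2'$ with
$\eta=x_1'+x_2'-x_1-x_2>0$,
\begin{multline}\label{eq:Euler}
 \int_0^1v^{n+x_1-1}(1-v)^{\eta-1}{}_2F_1(x_1'-x_2,x_2'-x_2;\eta;1-v)\,dv\\
 =\frac{\Gamma(\eta)\Gamma(n+x_1)\Gamma(n+x_2)}{\Gamma(n+x_1')\Gamma(n+x_2')} .
\end{multline}
The first lemma treats the endpoint $s=1$.

\begin{lem}\label{lem:end}
Let $l>0$, $\k>0$ and $D>B$. If $M_1\ge0$, then $I\ge0$. If $D<B+1$ and $I\ge0$, then $M_1\ge0$, and the
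integral $\wt I$ that belongs to $\wt M$ is also nonnegative.
\end{lem}

\begin{proof}
Let
$$
 \sigma(v)=v^{A-1}(1-v)^{2\k-1}{}_2F_1(L,B-D;2\k;1-v),\qquad \psi_j(r)=\frac{(1-r)r^j}{(1+r)^{a+2j}}.
$$
Then $I=\int_0^1\psi_0\sigma$. By \eqref{eq:Euler}, $m_n=c_0\int_0^1v^n\sigma(v)\,dv$ with $c_0>0$.
For $0<r<1$ put
$$
 K_r(y)=\sum_nZ_n^{A,B}(1)R_n^{C,D}(y)r^n=M_1\big(P_r^{C,D}(y,\cdot)\big).
$$
This function is analytic near $[0,1]$, and $K_rw_{C,D}\to M_1$ on polynomials as $r\to1$. So $M_1\ge0$ if and
only if $K_r\ge0$ on $[0,1]$ for all $r$.

The coefficient of $y^j$ in $K_r$ is
$$
 k_j=\frac1{(D)_j\,j!}\sum_{n\ge j}m_nZ_n^{A,B}(0)\,(-n)_j(n+c-1)_j\,r^n .
$$
The coefficient of $s^j$ in \eqref{eq:genZ} gives
$$
 \sum_{n\ge j}Z_n^{A,B}(0)(-n)_j(n+a-1)_j\,r^n=(a)_{2j}\psi_j(r).
$$
For $n\ge j$,
$$
 \frac{(n+c-1)_j}{(n+a-1)_j}=\prod_{i=0}^{j-1}\Big(1+\frac{2\mu}{n+a-1+i}\Big)=\int_{(0,1]}u^n\,d\tau_j(u),
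$$
where $\tau_j\ge0$ is the multiplicative convolution of the measures $\dirac_1+2\mu u^{a-2+i}du$, and
$\tau_0=\dirac_1$. All sums converge absolutely, so
\begin{equation}\label{eq:kj}
 k_j=\frac{c_0\,(a)_{2j}}{(D)_j\,j!}\int_{(0,1]}\int_0^1\psi_j(ruv)\,\sigma(v)\,dv\,d\tau_j(u).
\end{equation}
In particular $K_r(0)\to c_0I$ as $r\to1$, which proves the first assertion.

Now let $D<B+1$ and $I\ge0$. All coefficients of the series ${}_2F_1$ in $\sigma$ after the first are negative.
Hence, for some $v_0\in[0,1)$, we have $\sigma\le0$ on $(0,v_0)$ and $\sigma\ge0$ on $(v_0,1)$. It follows that
$$
 \int_0^1g\,\psi_0\,\sigma\ge g(v_0)I\ge0
$$
for every nonnegative nondecreasing $g$. The choice $g=v/(1+v)^2$ gives $\wt I\ge0$. For $0<t\le1$, the function
$$
 \frac{\psi_j(tv)}{\psi_0(v)}=\Big(\frac{tv}{(1+tv)^2}\Big)^j\,\frac{1-tv}{1-v}\,\Big(\frac{1+v}{1+tv}\Big)^a
$$
is nondecreasing in $v$, so all $k_j\ge0$ by \eqref{eq:kj}. By Pringsheim's theorem the Taylor series of $K_r$
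converges on $[0,1]$. Thus $K_r\ge0$ there.
\end{proof}

The second lemma treats the part of $M_s$ to the right of $s$.

\begin{lem}\label{lem:right}
Let $0<\mu\le1$, $\k\ge0$ and $D\le C$. If $M_s$ is a finite signed measure on $[0,1]$, then $M_s\ge0$ on $(s,1]$.
\end{lem}

\begin{proof}
Write \eqref{eq:moments} as $M_s(y^k)=\sum_{j\le k}\l_js^jd_{j,k-j}$, where
\begin{align*}
 \l_j&=\frac{(D)_j(a)_{2j}}{(B)_j(c)_{2j}},\\
 d_{j,i}&=\frac{(D+j)_i}{(\frac c2+j)_i}\cdot\frac{(\mu+\frac12)_i}{(2\mu+1)_i}\cdot
 \frac{(j+1)_i(\mu)_i}{(\frac{c+1}2+j)_i(1)_i}.
\end{align*}
The $\l_j$ are positive and bounded, being of the order $j^{-\mu-\k}$. As sequences in $i$, the first two factors
of $d_{j,i}$ are moments of beta distributions or of $\dirac_1$. The third is also a moment sequence of a
probability measure on $[0,1]$. To see this, use \eqref{eq:Euler} with $x_1=j+1$, $x_2=\mu$ and
$\eta=(a+1)/2$; the ${}_2F_1$ there has nonnegative parameters because $\mu\le1$. Hence
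$d_{j,i}=\int y^i\,d\rho_j$ for probability measures $\rho_j$ on $[0,1]$.

Fix $y_0\in(s,1)$, and let $X$ be the restriction of $\sum_j\l_j(s/y)^j\rho_j$ to $(y_0,1]$. This is a finite
positive measure. In
$$
 M_s(y^k)=\sum_{j\le k}\l_j\int s^jy^{k-j}\,d\rho_j ,
$$
the part $y\le y_0$ contributes $O(y_0^k)$. In $X(y^k)$, the terms $j>k$ contribute $O(s^k)$. So the moments of
$M_s-X$ are $O(y_0^k)$, and its Cauchy transform is analytic for $|\zeta|>y_0$. By Stieltjes inversion,
$M_s=X\ge0$ on $(y_0,1]$.
\end{proof}

For a finite signed measure $X$ on $[0,1]$, define
$$
 \CP X:=\frac yD\,J_cX+(X-J_cX)\big([0,y)\big)\,dy .
$$

\begin{lem}\label{lem:P}
For $0\le u\le1$, we have $0\le\CP\dirac_u\le D^{-1}J_c\dirac_u+dy$.
\end{lem}

\begin{proof}
The upper bound is clear. Write $J_c\dirac_u=y^{D-1}S(y)\,dy$. The density of $\CP\dirac_u$ is
$$
 \frac{y^DS(y)}D+\mathbf 1_{\{y>u\}}-\int_0^yx^{D-1}S(x)\,dx .
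$$
For $y>u$ it is nonnegative because $J_c\dirac_u$ has mass one. For $y<u$ it suffices to show that $S$ is
nondecreasing on $(0,u)$.

By \eqref{eq:Jkernel}, $S$ is a positive multiple of $(1-y)^CV(y)$, where
$$
 V=\int_0^1r^{c/2-1}P_r\,dr,\qquad P_r=P_r^{C+1,D}(y,u).
$$
By \eqref{eq:Bailey}, $P_r$ is smooth for $(r,y)\in[0,1]\times[0,u)$, is nonnegative, and vanishes at $r=1$.
The operator $\mathcal L=y(1-y)\partial_y^2+(D-(c+1)y)\partial_y$ has eigenvalue $-n(n+c)$ on $R_n^{C+1,D}$.
Hence $(c^2/4-\mathcal L)P_r=(r\partial_r+c/2)^2P_r$. Integrating in $r$, we get
$$
 (c^2/4-\mathcal L)V=\partial_rP_r\big|_{r=1}\le0 .
$$
In terms of $S$ this says
$$
 y(1-y)S''+\big(D+(C-D-1)y\big)S'\ge\big(\tfrac14c^2-CD\big)S=\tfrac14L^2S\ge0 .
$$
So $y^D(1-y)^{1-C}S'$ is nondecreasing on $[0,u)$. It vanishes at $0$, and therefore $S'\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

(1) Necessity is part of Theorem \ref{thm:1}. For completeness we recall the two classical steps that give
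sufficiency. If $\mu=0$ and $D\le B$, then $M_s(y^k)=s^k(D)_k/(B)_k$, which is a moment sequence. This is
Bateman's case. If $D=B$ and $C>A$, the expansion
$$
 R_n^{C,B}(y)=\sum_k\binom nk\frac{(B)_n}{(B)_{n-k}(C)_k}(y-1)^ky^{n-k}
$$
shows that
$$
 R_n^{C,B}(y)=\frac{\Gamma(C)}{\Gamma(A)\Gamma(C-A)}\int_0^1r^nR_n^{A,B}(y/r)\,v^{A-1}(1-v)^{C-A-1}dv,
$$
where $r=y+(1-y)v$. The positivity of the Poisson kernel then makes $T^*$ positive; this is the argument of
\cite{AF,A}. Thus $(\a,\b)\prec(\a+\b-\d,\d)\prec(\g,\d)$.

\smallskip
(2) Since $R_1^{A,B}\ge-B/A$ on $[0,1]$, the case $n=1$ of \eqref{eq:mn} gives $AD\le BC$, that is,
\begin{equation}\label{eq:deg1}
 l\mu\le a\k .
\end{equation}
Here $\mu>\k\ge0$, so $\k>0$. Now Lemma \ref{lem:end} gives $I\ge0$.

\smallskip
(3) The hypotheses say that $l>0$, $0<\k<\mu\le1$ and $I\ge0$. In particular $B<D<B+1$ and $L>0$. Put
$$
 b=B+\mu-1=D+\k-1,\qquad b_+=\max\{b,0\},\qquad h=\frac{Da(a+1)}{Bc(c+1)} .
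$$
Note that $b>-1$ and $b_+\le D$. The plan is to propagate positivity from $s=1$ downward by a differential
equation in $s$.

\smallskip\noindent
{\it Step 1: two identities.} The last formula in \eqref{eq:contig}, applied to $F_{a,B}$ and $F_{c,D}$, gives
\begin{equation}\label{eq:ds}
 \partial_sM(y^k)=hk\,\wt M(y^{k-1}).
\end{equation}
Also $\t G_{a,B}=s\partial_sG_{a,B}+\mu(q^{-1}-1)G_{a,B}$. By \eqref{eq:rules} and \eqref{eq:J1}, this means
\begin{equation}\label{eq:euler}
 s\,\partial_sM(y^k)=(k+\mu)M(y^k)-\frac\mu c(c+2k)\,J_cM(y^k).
\end{equation}
Suppose that $M$ is a finite signed measure. Since $M-J_cM$ has mass zero,
$$
 \frac{(M-J_cM)(y^{k+1})}{k+1}=-\int_0^1y^k\,(M-J_cM)\big([0,y)\big)\,dy .
$$
Combining this with \eqref{eq:ds} and \eqref{eq:euler} for $k+1$, and using $\frac1D-\frac2c=\frac L{cD}$, we
obtain the first identity,
\begin{equation}\label{eq:first}
 sh\,\wt M=yM+\frac{\mu L}{cD}\,y\,J_cM-\mu\,\CP M .
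\end{equation}

Next, since $c+2k-L=2(k+D)$, the formula \eqref{eq:euler} can be written as
$$
 \Big[s\partial_sM+(D-\mu)M+\frac{\mu L}cJ_cM\Big](y^k)=(k+D)\Big[M-\frac{2\mu}cJ_cM\Big](y^k).
$$
By \eqref{eq:rules}, \eqref{eq:G} and \eqref{eq:J1}, the bracket on the right is
$\frac ac\la G_{a+1,B}\ra_{c+1,D}$. By \eqref{eq:rules} again, the right side equals
$$
 \frac{aD}{c(c+1)}\big\la(c+1+2\t)G_{a+1,B}\big\ra_{c+2,D+1}(y^k).
$$
Lemma \ref{lem:key}, with $a+1$ in place of $a$, turns this into
$$
 h(b+k+1)\wt M(y^k)-\frac{(l+1)\mu h}{a+1}N(y^k).
$$
Subtracting \eqref{eq:ds} for $k+1$ gives the second identity,
\begin{equation}\label{eq:second}
 (s-y)\partial_sM=(\mu-D)M-\frac{\mu L}cJ_cM+bh\,\wt M-\frac{(l+1)\mu h}{a+1}N .
\end{equation}

We eliminate $b_+h\wt M$ from \eqref{eq:second} by \eqref{eq:first}. With $p=1+\mu-D+b_+\ge\mu+\k>0$, the result is
\begin{equation}\label{eq:ode}
 (s-y)\partial_sM_s=\Big(p-1-b_+\frac{s-y}s\Big)M_s-\CQ_sM_s-\Omega_s ,
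\end{equation}
where
\begin{align*}
 \CQ_s&=\frac{\mu L}c\Big(1-\frac{b_+y}{Ds}\Big)J_c+\frac{b_+\mu}s\,\CP,\\
 \Omega_s&=\frac{(l+1)\mu h}{a+1}N_s+(b_+-b)h\,\wt M_s .
\end{align*}
Since $b_+\le D$, Lemma \ref{lem:P} shows that $\CQ_sX\ge0$ on $[0,s]$ for every measure $X\ge0$.

\smallskip\noindent
{\it Step 2: propagation.} Assume that $\wh M_s\ge0$ for all $s$ and, in case $b<0$, that $\wt M_s\ge0$ for all $s$.
We show that $M_s\ge0$ for all $s$.

By \eqref{eq:N}, $\Omega_s\ge0$. By \eqref{eq:step}, the $M_s$ are signed measures of uniformly bounded variation,
and the negative part $M_s^-$ is at most a multiple of $J_aU\wh M_s$. So $M_s^-$ has no atoms, and by
Lemma \ref{lem:right} it is concentrated on $[0,s)$. By Lemma \ref{lem:end}, $M_1\ge0$.

The measures on the right of \eqref{eq:ode} have locally bounded variation and are weakly continuous in
$s\in(0,1]$. Hence \eqref{eq:ode} extends from polynomials to continuous test functions supported in $y<s$, and there
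it reads
$$
 \partial_s\big[s^{b_+}(s-y)^{1-p}M_s\big]=-s^{b_+}(s-y)^{-p}(\CQ_sM_s+\Omega_s).
$$
Integrating from $s$ to $1$, we obtain on $[0,s)$
$$
 M_s=s^{-b_+}\Big(\frac{s-y}{1-y}\Big)^{p-1}M_1+
 \int_s^1\Big(\frac ts\Big)^{b_+}\frac{(s-y)^{p-1}}{(t-y)^p}\,(\CQ_tM_t+\Omega_t)\,dt .
$$

Let $n(s)$ be the mass of $M_s^-$, a bounded measurable function, and fix $s_0>0$. Drop the positive terms in the
last formula and use the upper bound in Lemma \ref{lem:P}. For $s\ge s_0$ this gives
$$
 n(s)\le c_1\int_s^1\int_{[0,s)}\frac{(s-y)^{p-1}}{(t-y)^p}\,\big(d(J_cM_t^-)(y)+n(t)\,dy\big)\,dt ,
$$
with $c_1$ independent of $s$. Multiply by $e^{-\l(1-s)}$, where $\l>0$, and integrate over $(s_0,1)$. Since
$$
 \int_y^te^{-\l(t-s)}\frac{(s-y)^{p-1}}{(t-y)^p}\,ds=\omega(\l(t-y)),\qquad
 \omega(x):=\int_0^1e^{-x(1-v)}v^{p-1}dv,
$$
we arrive at
\begin{equation}\label{eq:gronwall}
 \int_{s_0}^1e^{-\l(1-s)}n(s)\,ds\le c_1\,\eta(\l)\int_{s_0}^1e^{-\l(1-t)}n(t)\,dt ,
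\end{equation}
where
$$
 \eta(\l)=\sup_{0\le t,u\le1}\int_{[0,t)}\omega(\l(t-y))\,\big(d(J_c\dirac_u)(y)+dy\big).
$$
The function $\omega$ is bounded and tends to zero at infinity. The measures $J_c\dirac_u$ have no atoms, and they
depend weakly continuously on $u\in[0,1]$ because their moments are polynomials in $u$. By compactness, their
mass on an interval tends to zero uniformly with the length of the interval. Hence $\eta(\l)\to0$ as
$\l\to\infty$, and \eqref{eq:gronwall} forces $n=0$ almost everywhere on $(s_0,1)$. Since $s_0$ is arbitrary and
$M_s(\phi)$ is continuous in $s$, we have $M_s\ge0$ for all $s\in[0,1]$.

\smallskip\noindent
{\it Step 3: induction.} Suppose first that $b\ge0$. We use induction on $\lceil l\rceil$. The parameters of $\wh M$ have
$l-1$ and $b+1$ in place of $l$ and $b$. If $l\le1$, then $\wh M_s\ge0$ for all $s$ by Theorem \ref{thm:1}.
If $l>1$, Lemma \ref{lem:end} gives $\wt I\ge0$ and then $\wt M_1\ge0$. So $\wh M_1\ge0$ by \eqref{eq:hat}, and
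the integral \eqref{eq:I} that belongs to $\wh M$ is nonnegative by Lemma \ref{lem:end}. The induction hypothesis
now gives $\wh M_s\ge0$ for all $s$. In either case Step 2 applies.

Finally, let $b<0$. The parameters of $\wt M$ have $b+1>0$ in place of $b$, and $\wt I\ge0$. By the case just proved,
$\wt M_s\ge0$ for all $s$. Then $\wh M_s\ge0$ by \eqref{eq:hat}, and Step 2 completes the proof. \qed

\section{Application to Jacobi expansions}

We return to the interval $[-1,1]$. The first subsection compares expansions for two Jacobi weights, and the
second describes the range for $\a>\b$.

\subsection{Comparison of kernels and of positive sums}
At the point $1$, the kernel of any linear summation method for Jacobi series has the form $\sum a_nZ_n^{(\a,\b)}$,
and its $L^1$ norm is the Lebesgue constant at that point. By the next proposition, Theorems \ref{thm:1} and \ref{thm:2}
also decide when these constants are monotone in the parameters for all methods at once.

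\begin{prop}
The relation $(\a,\b)\prec(\g,\d)$ is equivalent to each of the following statements, in which $(a_n)$ runs over all
finite real sequences.
\begin{enumerate}
\item $\big\|\sum a_nZ_n^{(\a,\b)}\big\|_{L^1(w_{\a,\b})}\le\big\|\sum a_nZ_n^{(\g,\d)}\big\|_{L^1(w_{\g,\d})}$.
\item If $\sum a_nR_n^{(\a,\b)}\ge0$ on $[-1,1]$, then $\sum a_nR_n^{(\g,\d)}\ge0$ on $[-1,1]$.
\end{enumerate}
In particular, for $\a\le\b$ each of them holds if and only if $|\d-\b|\le\g-\a$.
\end{prop}

\begin{proof}
Statement (2) says that $T^*$ is positive. For (1), note that $\int Tf\,w_{\a,\b}=\int f\,w_{\g,\d}$. If $T$ is
positive, then $|Tf|\le T|f|$, which gives (1). If (1) holds and $f\ge0$, then
$\int|Tf|\,w_{\a,\b}\le\int Tf\,w_{\a,\b}$, so $Tf\ge0$.
\end{proof}

\subsection{The boundary of the range}
Fix $\a>\b$ and $\mu>0$, and consider the points
$$
 (\g,\d)=(\a+2\mu-\ve,\b+\ve),\qquad 0\le\ve\le\mu .
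$$
The set of $\ve$ for which $(\a,\b)\prec(\g,\d)$ contains $0$. It is closed, by \eqref{eq:moments}. By Bateman's case and
transitivity it is an interval $[0,\ve_*(\mu)]$, and \eqref{eq:deg1} shows that $\ve_*(\mu)<\mu$.

\begin{cor}
For $0<\mu\le1$, the number $\ve_*(\mu)$ is positive, and it is the only point of $(0,\mu)$ at which $I$ changes
sign. Moreover,
$$
 \lim_{\mu\to0}\frac{\ve_*(\mu)}\mu=2\vartheta,\qquad \vartheta:=\int_0^1w_{\a,\b}(x)\,dx .
$$
\end{cor}

\begin{proof}
The hypergeometric function in \eqref{eq:I} is
$$
 1-\frac\ve{2\k}\sum_{k\ge1}\frac{(l+2\k)_k(1-\ve)_{k-1}}{(2\k+1)_{k-1}\,k!}(1-v)^k .
$$
The coefficients in the sum are $O(k^{l-1})$, uniformly for $0\le\ve\le1$ and $0\le\k\le1$. So the integrand of $I$
is $O((1+\ve/\k)v^\b)$, and dominated convergence applies. Thus $I$ is continuous on $[0,\mu)$, and it is positive at
$\ve=0$. By Theorem \ref{thm:2}, $I\ge0$ exactly for $\ve\le\ve_*(\mu)$. This proves the first assertion.

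If $\ve=x\mu$ with $0<x<1$ and $\mu\to0$, then
$$
 2(1-x)I\to\int_0^1\frac{(2-x)v^\a-xv^\b}{(1+v)^{\a+\b+2}}\,dv
 =\frac{\Gamma(\a+1)\Gamma(\b+1)}{\Gamma(\a+\b+2)}\,(2\vartheta-x).
$$
The limit changes sign at $x=2\vartheta$, which proves the second assertion.
\end{proof}

For $\a=\b+1$ the integrand of $I$ is elementary:
$$
 I=\frac1{2\k}\int_0^1\frac{v^\d(1-v)^{2\k}}{(1+v)^{\a+\b+2}}\big((\g-\a)v-(\d-\b)\big)\,dv .
$$
For example, take $(\a,\b)=(1,0)$ and $(\g,\d)=(\frac52,\frac12)$. The conditions $\mu\ge0$, $\k\ge0$ and \eqref{eq:deg1} all
hold strictly, but $I=(7\pi-22)/4<0$. So no positive relation \eqref{eq:main} exists for these parameters.

For $\mu>1$ we have only bounds. Parts (1) and (3) of Theorem \ref{thm:2}, with transitivity, give
$\ve_*(\mu)\ge\ve_*(1)>0$, and part (2) gives
$$
 \ve_*(\mu)\le\inf\big(\{\ve\in(0,\mu):I<0\}\cup\{\mu\}\big).
$$
We conjecture that equality holds in the last bound for every $\mu$, but we have not proved it. The restriction
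$\mu\le1$ entered our proof in Lemmas \ref{lem:end} and \ref{lem:right} and in the inequality $b_+\le D$.

\end{document}
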